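\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Prim}{\mathsf{Prim}}
\newcommand{\SYT}{\mathsf{SYT}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tr}{\triangleright}

\begin{document}

\title{Primitive Elements and Knuth Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Schocker asked for a description of the primitive Lie algebra of the
coplactic algebra and of its dimension. Let $c_n$ be the number of
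indecomposable standard tableaux with $n$ cells. The dimension in
degree $n$ is shown to be at least $c_n+\lfloor (n-1)/2\rfloor$, and to
equal this number up to a relative error $O(e^{-C\sqrt n})$, for every
$C$. With the same precision, the coefficients of the indecomposable
tableaux are free parameters for a primitive element. Exact equality is
conjectured, and holds for $n\le6$. The method also shows that the
Poirier--Reutenauer algebra of tableaux with at most $N$ rows has global
dimension exactly $N$.
\end{abstract}

\section{Introduction}

In 1995, Poirier and Reutenauer constructed two mutually dual Hopf
algebras with bases indexed by standard Young tableaux (\cite{PR}). The
\emph{coplactic algebra} $\QQ$, also known as $\mathbf{FSym}$, is a
sub-algebra of the Hopf algebra $\PP$ of permutations (\cite{MR95}) and
contains the Solomon descent algebra $\DD$. Its dual $\TT$ is the
quotient of $\PP$ by the Knuth relations.

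Schocker proved that all Lie elements of $\QQ$ lie in $\DD$. He observed
that $\QQ$ nevertheless has more primitive elements than $\DD$, and asked
for a description of $\Prim(\QQ)$ and of its dimension (\cite{Sch}). The
corresponding question has been answered for $\PP$ (\cite{DHT,AS}), and
by Malvenuto and Reutenauer for $\TT$ (\cite{MR20}). These two coalgebras
are cofree, so that the dimensions are dictated by the Hilbert series.
Namely, let $I_n$ be the number of standard tableaux with $n$ cells, and
put
$$
\sum_{n\ge1}c_nx^n=1-\Big(\sum_{n\ge0}I_nx^n\Big)^{-1}
=x+x^2+x^3+3x^4+7x^5+23x^6+71x^7+\cdots;
$$
then $\dim\Prim(\TT)_n=c_n$. No such argument applies to $\QQ$. The
dimension of $\Prim(\QQ)_n$ is the number of generators of degree $n$ of
the algebra $\TT$, which is not free: it contains the commuting plactic
Schur functions (\cite{LS81}). The author knows of no earlier result on
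this number beyond the three values listed in \cite{Sch}. The main result
is

\begin{thm}\label{main}
Define $r_n$, for $n\ge1$, by
$$
\dim\Prim(\QQ)_n=c_n+\Big\lfloor\frac{n-1}{2}\Big\rfloor+r_n\,.
$$
Then $r_n\ge0$ for all $n$, and $r_n=O(e^{-C\sqrt n}c_n)$ for every
$C>0$. Moreover, the map which sends an element of $\Prim(\QQ)_n$ to its
coefficients at the $c_n$ indecomposable tableaux has kernel and cokernel
of dimension $O(e^{-C\sqrt n}c_n)$.
\end{thm}

Since $I_{n-1}/I_n\sim n^{-1/2}$, this determines the asymptotic
expansion of the dimension to all orders. By Bender's theorem
(\cite{Be}), its coefficients are those of $(\sum I_nx^n)^{-2}$:
$$
\dim\Prim(\QQ)_n=I_n-2I_{n-1}-I_{n-2}-3I_{n-4}+O(I_{n-5}).
$$
Theorem~\ref{main} falls short of an exact formula. We conjecture that
$r_n=0$ for all $n$, and verify this for $n\le6$ at the end of
Section~\ref{rows}. In degree $6$ the dimension is $25$, which corrects
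the value $26$ stated in \cite{Sch}.

The second result measures exactly how far $\TT$ is from being free. Let
$\TT^{(N)}$ be the quotient of $\TT$ by the ideal spanned by the tableaux
with more than $N$ rows.

\begin{thm}\label{gldim}
The algebra $\TT^{(N)}$ has global dimension $N$, for all $N\ge1$.
\end{thm}

Both proofs rest on one operation: factor a tableau in the plactic
monoid, and rename the letters so that those of the left factor become
the smallest ones. Section~\ref{cuts} relates this operation to
$\Prim(\QQ)$ and contains the proof of $r_n\ge0$. Its periodic orbits are
studied in Section~\ref{walks}, which completes the proof of
Theorem~\ref{main}. Theorem~\ref{gldim} is proved in Section~\ref{rows}.

\section{Tableaux, Cuts, and Primitive Elements}\label{cuts}

All algebras are taken over $\Q$. A \emph{tableau} has distinct integer
entries (\emph{letters}), increasing along rows and down columns; row $1$
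is on top. Its shape is $\sh t$, its number of cells is $|t|$, and its
standardization is $\st t$. The set of standard tableaux of shape
$\lambda$ is $\SYT(\lambda)$. Tableaux are identified with Knuth classes
of words, and $ab$ denotes the plactic product of tableaux with disjoint
sets of letters. Restriction of words to an interval of letters respects
Knuth classes and products; this defines $t|_{\le s}$, $t|_{<s}$, and
$t|_{>s}$. See \cite{Fu} for these matters.

An \emph{$h$-family} in a word consists of $h$ disjoint, possibly empty,
increasing sub-words. It is \emph{maximal} if its total length is as
large as possible. Three standard facts will be used. Partitions are
added row by row.

\begin{itemize}
\item[(P1)] A maximal $h$-family in a word of shape $\lambda$ has total
  length $\lambda_1+\cdots+\lambda_h$, and the longest decreasing
  sub-word has as many letters as $\lambda$ has rows (\cite{Gr}). In
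  particular, $\sh(ab)\trianglelefteq\sh a+\sh b$ in dominance order.
\item[(P2)] A tableau of shape $\alpha+\beta$ has exactly one
  factorization $ab$ with $\sh a=\alpha$ and $\sh b=\beta$, since the
  Littlewood--Richardson coefficient $c_{\alpha\beta}^{\alpha+\beta}$ is
  $1$ (\cite[5.1]{Fu}).
\item[(P3)] Each letter of $b$ lies in $ab$ weakly above its row in $b$.
  For $ab$ arises from $b$ by column insertions, and these move letters
  weakly upwards (\cite[A.2]{Fu}).
\end{itemize}

The factorizations in (P2) are those underlying the frank words of
Lascoux and Sch\"utzenberger (\cite{LS90}). By (P1), if the shapes of
$a,b,c$ add up to $\sh(abc)$, then shapes also add in $ab$ and in $bc$.

For standard $a$ and $b$, let $a\tr b$ be the product of $a$ with the
tableau obtained from $b$ by adding $|a|$ to each letter. Its rows are
the concatenated rows of the two factors. If a standard tableau is
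encoded by the lattice word listing the rows of $1,2,\ldots$, then $\tr$
becomes concatenation. A prefix of a lattice word is a lattice word, so
the standard tableaux form a free monoid under $\tr$. Its generators are
the \emph{indecomposable} tableaux, and $c_n$ of them have $n$ cells.

Identify a standard tableau $t$ with the sum of the permutations with
$Q$-symbol $t$. The coproduct of $\QQ$ then reads
$$
\Delta(t)=\sum_{t=ab}\st a\otimes\st b\,.
$$
In the dual basis, the product and coproduct of $\TT$ are
$$
a*b=\sum_A a_A\,b_{A'}\,,\qquad
\delta(t)=\sum_{s=0}^{|t|} t|_{\le s}\otimes\st(t|_{>s})
$$
(\cite{PR}). Here $A$ runs through the $|a|$-subsets of
$\{1,\ldots,|a|+|b|\}$, $A'$ is its complement, and $a_A$ is the tableau
with letter set $A$ and standardization $a$. The space $\Prim(\QQ)$ is
the annihilator of $\TT_+*\TT_+$, where $\TT_+$ is the part of positive
degree.

The lower bound is obtained by deforming $\TT$ into a free algebra. The
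weights are those of the well-known $q$-shuffle product (see
\cite[Section~6]{HNT}). The Knuth relations are left unchanged, unlike in
\cite{Li}.

\begin{prop}\label{lower}
$\dim\Prim(\QQ)_n\ge c_n+\lfloor(n-1)/2\rfloor$ for all $n\ge1$.
\end{prop}

\begin{proof}
Define an associative product by
$$
a*_qb=\sum_A q^{\#\{(x,y)\in A\times A'\,:\,x>y\}}\,a_A\,b_{A'}\,.
$$
It specializes to $*$ at $q=1$ and to $\tr$ at $q=0$. The
$*_q$-products of indecomposable tableaux therefore form a basis over
$\Q(q)$. Hence, in degree $n$, the products of two elements of positive
degree span a space of dimension $I_n-c_n$. Let $R$ be the local ring of
$\Q[q]$ at $q=1$. The intersection of this space with $R\otimes\TT_n$ is
a direct summand. Setting $q=1$ in it gives a subspace $M\subseteq\TT_n$
of dimension $I_n-c_n$ which contains $(\TT_+*\TT_+)_n$.

Let $h_i\in\TT_i$ be the tableau with one row. By the Pieri rule,
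$h_i*h_j$ is the sum of all standard tableaux of the shapes $(i+j-k,k)$,
$k\le\min(i,j)$. So the $h_i$ commute. Since
$\delta(h_k)=\sum h_i\otimes h_{k-i}$, the elements $p_i$ defined by
$\sum_{i\ge1}p_ix^i=\log\sum_{i\ge0}h_ix^i$ are commuting primitive
elements of $\TT$, and $p_i\equiv h_i$ modulo $\TT_+*\TT_+$. For
$0<i<j$ with $i+j=n$, it follows that
$$
y_{ij}:=\frac{p_i*_qp_j-p_j*_qp_i}{1-q}\,\bigg|_{q=1}\in M .
$$
Splitting the set $A$ at $s$ shows that
$$
\delta(a*_qb)=\sum q^{|a''||b'|}(a'*_qb')\otimes(a''*_qb''),
$$
where $\delta(a)=\sum a'\otimes a''$ and $\delta(b)=\sum b'\otimes b''$.
Consequently,
$$
\delta(y_{ij})=y_{ij}\otimes1+1\otimes y_{ij}
+ij\,(p_i\otimes p_j-p_j\otimes p_i).
$$

The Dynkin element $\omega_k=[\ldots[[1,2],3],\ldots,k]$ lies in
$\DD\subseteq\QQ$ and is primitive (see \cite{Sch}). The identity
permutation has coefficient $1$ in it, so
$\langle p_k,\omega_k\rangle=\langle h_k,\omega_k\rangle=1$. For $0<k<l$
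with $k+l=n$, the commutator $[\omega_k,\omega_l]$ in $\QQ$ is primitive
and thus annihilates $\TT_+*\TT_+$. Its value on $y_{ij}$ is $2ij$ if
$i=k$, and $0$ otherwise. Hence the $\lfloor(n-1)/2\rfloor$ elements
$y_{ij}\in M$ are linearly independent modulo $\TT_+*\TT_+$, and the
claim follows.
\end{proof}

Let $m_i(\lambda)=\lambda_i-\lambda_{i+1}$ be the number of columns of
length $i$ of a partition $\lambda$. Write $\alpha\preceq\lambda$, and
call $\alpha$ a \emph{cut} of $\lambda$, if
$m_i(\alpha)\le m_i(\lambda)$ for all $i$. Equivalently, $\lambda-\alpha$
is a partition. The cuts of $\lambda$ form a lattice, in which join and
meet are given by the maxima and minima of the $m_i$. By (P2), each
$t\in\SYT(\lambda)$ has a unique \emph{factorization at $\alpha$}, namely
$t=ab$ with $\sh a=\alpha$ and $\sh b=\lambda-\alpha$. Put
$$
\pi_\alpha(t):=\st a\tr\st b\in\SYT(\lambda).
$$
Thus $\pi_\alpha$ fixes $t$ if and only if all letters of $a$ are smaller
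than all letters of $b$. Extend $\pi_\alpha$ linearly to
$\Q\SYT(\lambda)$, and let $\Pi_\lambda$ be the common kernel of the
$\pi_\alpha$ with $\alpha\ne\varnothing,\lambda$.

\begin{prop}\label{leading}
Let $0\ne\varphi\in\Prim(\QQ)_n$, and let $\lambda$ be the
lexicographically smallest shape occurring in $\varphi$. Then the
component $\varphi_\lambda$ of shape $\lambda$ lies in $\Pi_\lambda$. In
particular, $\dim\Prim(\QQ)_n\le\sum_{\lambda\vdash n}\dim\Pi_\lambda$.
\end{prop}

\begin{proof}
Let $\alpha\ne\varnothing,\lambda$ be a cut. By (P1), only
$\varphi_\lambda$ contributes to the component of $\Delta(\varphi)$ of
shapes $(\alpha,\lambda-\alpha)$. This component is zero, and $\tr$ maps
it to $\pi_\alpha(\varphi_\lambda)$.
\end{proof}

\section{Closed Walks of Tableaux}\label{walks}

A \emph{walk} is a sequence $t_0,\ldots,t_m$ in $\SYT(\lambda)$ together
with cuts $\alpha_j$ such that $t_j=\pi_{\alpha_j}(t_{j-1})$. It is
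\emph{closed} if $t_m=t_0$. Closed walks are what prevents the equations
for $\Pi_\lambda$ from being triangular. The remedy is visible in a small
case.

\begin{example}
Write tableaux row by row. Applying $\pi_{(1)}$ and $\pi_{(1,1)}$
alternately gives
$$
146/25/3\to124/36/5\to135/24/6\to123/45/6\to134/25/6
\rightleftarrows124/35/6 .
$$
The walk ends in a cycle. Both tableaux on the cycle are fixed by
$\pi_{(2,1)}$, and $(2,1)$ is the join of the two cuts used.
\end{example}

\begin{prop}\label{separate}
Consider a closed walk, and a cut $\gamma$ which is comparable with each
of its cuts $\alpha_j$. Suppose that $\gamma$ is the join of those
$\alpha_j$ which are $\preceq\gamma$, or the meet of those which are
$\succeq\gamma$. Then $\pi_\gamma$ fixes every tableau on the walk.
\end{prop}

\begin{proof}
Reversing and complementing words preserves Knuth classes and shapes, and
it conjugates $\pi_\alpha$ into $\pi_{\lambda-\alpha}$. So it suffices to
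treat the join. Since the walk may be started anywhere, it suffices to
consider $t_0$.

Each step renames the letters. It keeps the order within either factor,
and makes the letters of the left factor smaller than those of the right
factor. We follow the individual letters through these renamings. After
repeating the walk a suitable number of times, we may assume that each
letter ends with its initial value.

Let $t_j=a_jb_j$ be the factorization at $\gamma$. Call step $j$
\emph{inner} if $\alpha_j\preceq\gamma$, and \emph{outer} otherwise. In
an inner step, let $a_{j-1}=a'a''$ be the factorization at $\alpha_j$.
The factors of $t_{j-1}$ at $\alpha_j$ are then $a'$ and $a''b_{j-1}$. By
(P2), $a_j$ consists of the renamed letters of $a_{j-1}$, and
$\st a_j=\st a'\tr\st a''$. In an outer step, the factors are
$a_{j-1}b'$ and $b''$, where $b_{j-1}=b'b''$, and $a_j$ is an order
preserving renaming of $a_{j-1}$. The letters are thus divided, once and
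for all, into $a$-letters and $b$-letters. Once an $a$-letter is smaller
than a $b$-letter, it remains so.

Assume that the largest $a$-letter $x$ of $t_0$ exceeds some $b$-letter.
In every inner step, $x$ must belong to $a''$. For otherwise it would
become smaller than all $b$-letters, and remain so until the end. In
particular, $x$ is the largest $a$-letter throughout. The index of its
row in $a_j$ is unchanged in outer steps and weakly increases in inner
steps, by (P3). So this index is a constant $i$. In each inner step, $x$
is therefore the largest letter of $a''$ and lies in row $i$ of $a''$.
Hence $m_i(\gamma-\alpha_j)\ge1$ for all inner steps. Since also
$m_i(\gamma)\ge1$, the join of the inner cuts is not $\gamma$, a
contradiction.
\end{proof}

This will be combined with an elementary observation. Partial maps of a
finite set $X$ define a directed graph on $X$. They are extended linearly
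to $\Q X$, with value $0$ where they are undefined.

\begin{prop}\label{triangular}
Let $X_0\subseteq X$. Suppose that, for each $x\notin X_0$, one of the
maps fixes $x$ and sends no other element of the strongly connected
component of $x$ to $x$. If $\varphi\in\Q X$ is annihilated by all the
maps and its coefficients on $X_0$ vanish, then $\varphi=0$.
\end{prop}

\begin{proof}
Otherwise choose $x$ in the support of $\varphi$ which cannot be reached
from any element of the support outside its component. Let $f$ be the map
provided for $x$. Then $x$ has the same non-zero coefficient in
$f(\varphi)$ as in $\varphi$.
\end{proof}

Proposition~\ref{separate} gives no information if the only possible
$\gamma$ are $\varnothing$ and $\lambda$. This happens already for
$\lambda=(2,1)$. We show in four steps that the difficulty can be avoided
for all but very few tableaux.

Fix $h\ge1$. If $t$ has more than $h$ rows, let $z(t)$ be the first
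letter of row $h+1$. By (P1), it is the least $z$ such that a word of
$t|_{\le z}$ has a decreasing sub-word of length $h+1$. Call $t$
\emph{wide} if it has more than $h$ rows and, in a word of $t$, each
member of each maximal $h$-family contains a letter $\ge z(t)$. This does
not depend on the word chosen: it says that appending the letter
$z(t)-\frac12$ does not increase the total length of the first $h$ rows.

Let $\lambda$ have more than $h$ rows. A cut
$\alpha\ne\varnothing,\lambda$ is a \emph{left cut} if $\alpha$ has at
most $h$ rows, and a \emph{right cut} if $\lambda-\alpha$ has at most $h$
rows. In a factorization at such a cut, exactly one factor has more than
$h$ rows. It is called the \emph{main factor}. The step from $t$ to
$\pi_\alpha(t)$ is \emph{admissible} if $\alpha$ is a left or right cut
and the main factor is wide.

\begin{step}\label{s1}
Let $t=ab$ be the factorization in an admissible step, with main factor
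$c$. Then $z(t)\le z(c)$, and both $t$ and $\pi_\alpha(t)$ are wide. If
$\alpha$ is a right cut, then $z(t)=z(a)$ and all letters of $b$ exceed
$z(t)$.
\end{step}

\begin{proof}
Take words $u$ of $a$ and $v$ of $b$. A word of $c$ is a sub-word of
$uv$, so $z(t)\le z(c)$. Since shapes add, a maximal $h$-family of $uv$
restricts to maximal $h$-families of $u$ and of $v$. Each of its members
thus contains a letter $\ge z(c)$ of $c$. So $t$ is wide, and the same
argument applies to $\st a\tr\st b$. For a right cut, the family covers
$v$, so each letter of $v$ follows a letter $\ge z(a)$ in an increasing
sub-word. Hence all letters of $b$ exceed $z(a)$, and $z(t)=z(a)$.
\end{proof}

\begin{step}\label{s2}
If a left cut $\alpha$ and a right cut $\alpha'$ occur in a closed walk
of admissible steps, then $\alpha\preceq\alpha'$.
\end{step}

\begin{proof}
Three quantities will be shown, one after the other, to be monotone along
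the walk and hence constant. Let $t=ab\mapsto\hat t$ be one of the steps.

The first quantity is $z(t)$. It is unchanged at a right cut, by
Step~\ref{s1}. At a left cut,
$$
z(\hat t)=|a|+\#\{\text{letters of $b$ which are}\le z(b)\}\ge z(t),
$$
and equality forces $z(b)=z(t)$ and all letters of $a$ to be smaller than
$z(t)$. So $z(t)$ is a constant $z$, and these conditions hold at every
left cut of the walk.

The second quantity is the shape of $t|_{<z}$. It is unchanged at a right
cut, by Step~\ref{s1}. At a left cut $\alpha$ we have
$t|_{<z}=a\,(b|_{<z})$, while $\hat t|_{<z}$ has shape
$\alpha+\sh(b|_{<z})$. By (P1), the shape weakly increases in dominance
order. So it is a constant $\mu$.

The third quantity is, for fixed $i$,
$$
g_i(t):=\min_{s\ge z-1}m_i\big(\sh(t|_{\le s})\big).
$$
Consider a left cut $\alpha$. The letters $\ge z$ belong to $b$ and keep
their values. By (P3), each of them lies in $t$ weakly above its row in
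$\hat t$. As they fill $\lambda/\mu$ in both tableaux, the rows are the
same. For $s\ge z-1$, it follows that
$$
\sh(t|_{\le s})=\sh(\hat t|_{\le s})=\alpha+\sh(b|_{\le s}),
$$
and therefore
\begin{equation}\label{left}
g_i(\hat t)=g_i(t)\ge m_i(\alpha).
\end{equation}

Now consider a right cut $\alpha'$, and put
$g:=\min_{s\ge z-1}m_i(\sh(a|_{\le s}))$. Then $g\le m_i(\alpha')$, and
$g_i(\hat t)\le g$ because $\hat t=\st a\tr\st b$. Let $\rho$ be the
rectangle with $g$ columns of length $i$. All of the
$\sh(a|_{\le s})-\rho$, $s\ge z-1$, are partitions. So there is a tableau
$a^\circ$ whose letters $<z$ fill $\mu-\rho$, and which has the same
letters $\ge z$ as $a$ in each row. All letters of $b$ exceed $z$. Their
row insertion never moves a letter $<z$, and is determined by the sets of
letters $\ge z$ in the rows. Hence $a^\circ b$ has the same letters
$\ge z$ as $t$ in each row. This shows that $\sh(t|_{\le s})-\rho$ is a
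partition for all $s\ge z-1$, that is, $g\le g_i(t)$. Thus
\begin{equation}\label{right}
g_i(\hat t)\le g_i(t)\quad\text{and}\quad g_i(\hat t)\le m_i(\alpha').
\end{equation}

By \eqref{left} and \eqref{right}, $g_i$ is constant along the walk, and
$m_i(\alpha)\le g_i\le m_i(\alpha')$ for all $i$.
\end{proof}

Call a standard tableau $t$ \emph{regular} if it is wide and, whenever
$t=a\tr b$ with non-empty $a$ and $b$, one of the two factors has at most
$h$ cells and the other is wide. Otherwise call it \emph{singular}.

\begin{step}\label{s3}
An element of $\Prim(\QQ)_n$ is determined by its coefficients at the
indecomposable and the singular tableaux.
\end{step}

\begin{proof}
By Proposition~\ref{leading}, it suffices to show that
$\varphi\in\Pi_\lambda$ is zero if its support consists of regular
decomposable tableaux. Let $X$ be the set of wide tableaux in
$\SYT(\lambda)$, so that $\varphi\in\Q X$. For a left or right cut
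$\alpha$, let $f_\alpha$ be the restriction of $\pi_\alpha$ to the
admissible steps. It is a partial map of $X$, by Step~\ref{s1}.
Admissibility depends only on the image $\pi_\alpha(t)$. So
$f_\alpha(\varphi)$ is obtained from $\pi_\alpha(\varphi)$ by discarding
some coordinates, and $f_\alpha(\varphi)=0$.

Let $t\in X$ be regular and decomposable. Then some $f_\alpha$ fixes $t$.
Hence there is a closed walk of admissible steps, of positive length,
which visits the entire strongly connected component of $t$. If it uses a
left cut, let $\gamma$ be the join of its left cuts; this is again a left
cut. Otherwise let $\gamma$ be the meet of its right cuts, which is again
a right cut. By Step~\ref{s2} and Proposition~\ref{separate},
$\pi_\gamma$ fixes each tableau of the component. Since $t$ is regular,
its main factor at $\gamma$ is wide. So $f_\gamma$ fixes $t$ and sends no
other element of the component to $t$. Proposition~\ref{triangular} gives
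$\varphi=0$.
\end{proof}

\begin{step}\label{s4}
For each $C>0$ there is an $\varepsilon>0$ such that, for
$h=\lfloor\varepsilon\sqrt n\rfloor$, the number of singular tableaux
with $n$ cells is $O(e^{-C\sqrt n}I_n)$. Furthermore, $c_n\sim I_n$.
\end{step}

\begin{proof}
Let $0<\varepsilon<1/500$, and let $n$ be large. The recursion
$I_k=I_{k-1}+(k-1)I_{k-2}$ gives, by induction,
$\sqrt k\le I_k/I_{k-1}\le\sqrt k+1$ (\cite{CHM}). For $j\le n/2$, this
implies
$$
\frac{I_jI_{n-j}}{I_n}\le\prod_{i=1}^j\frac{\sqrt i+1}{\sqrt{n/2+i}}
\le n^{-\min(j,h)/5},
$$
since all factors are at most $1$, and those with $i\le h$ are at most
$n^{-1/5}$. Summing over $j$ yields $c_n\sim I_n$. It also shows that at
most $n^{1-h/5}I_n$ tableaux are of the form $a\tr b$ with $|a|,|b|>h$.

Next we count the standard tableaux $t$ with $m$ cells, $n-h\le m\le n$,
which are not wide. Let $\lambda=\sh t$, and let $\mu$ be the shape of
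$t|_{<z(t)}$; put $\mu=\lambda$ if $t$ has at most $h$ rows. Then
$$
\lambda_h\le\mu_1 .
$$
This is clear if $\mu=\lambda$. Otherwise some maximal $h$-family has a
member with all letters $<z(t)$. That member has length at most $\mu_1$,
and the others have total length at most
$\lambda_1+\cdots+\lambda_{h-1}$.

Put $\ell=\lfloor\sqrt n/10\rfloor$. If $\lambda_h<3\ell$, each letter of
$t$ lies in one of the first $h$ rows or the first $3\ell$ columns.
Naming such a row or column for each letter determines $t$. Since
$I_m\ge\sqrt{m!}\ge(m/e)^{m/2}$, the number of these tableaux is at most
$$
(h+3\ell)^m\le(0.4\sqrt n)^m\le0.7^mI_m\,.
$$

If $\lambda_h\ge3\ell$, then $\mu_1\ge3\ell$. As $\mu$ has at most $h$
rows, the $3\ell$-th letter of the first row of $t$ is at most $3\ell h$.
So the involution $w$ with $Q$-symbol $t$ has an increasing sub-word of
length $3\ell$ within its first $3\ell h$ positions. Among the positions
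$i$ of this sub-word, there are $\ell$ with $w(i)=i$, or $\ell$ with
$w(i)>i$, or $\ell$ with $w(i)<i$. In the last case, replacing each $i$
by $w(i)$ gives an increasing sub-word of length $\ell$ of the second
kind. In the second case, the set of positions and the set of values
determine $\ell$ transpositions of $w$. The number of such $t$ is
therefore at most
\begin{align*}
\binom{3\ell h}{\ell}\Big(I_{m-\ell}+\binom m\ell I_{m-2\ell}\Big)
&\le(3eh)^\ell\Big(\big(\tfrac2n\big)^{\ell/2}
   +\big(\tfrac{2e}{\ell}\big)^\ell\Big)I_m\\
&\le2(500\varepsilon)^\ell I_m\,.
\end{align*}

A singular tableau which is not of the form $a\tr b$ with $|a|,|b|>h$
arises from a tableau which is not wide by attaching, on one side, a
$\tr$-factor with $j$ cells, $0\le j\le h$. Since $I_jI_{n-j}\le I_n$,
the proportion of singular tableaux is at most
$$
n^{1-h/5}+(2h+1)\big(0.7^{\,n-h}+2(500\varepsilon)^\ell\big).
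$$
This is $O(e^{-C\sqrt n})$ if $500\varepsilon\le e^{-11C}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{lower} says that $r_n\ge0$. Let $k_n$ and $k_n'$ be the
dimensions of the kernel and the cokernel in question. By Steps~\ref{s3}
and~\ref{s4}, $k_n=O(e^{-C\sqrt n}c_n)$. Since
$k_n-k_n'=\lfloor(n-1)/2\rfloor+r_n$, both $r_n$ and $k_n'$ are at most
$k_n$.
\end{proof}

\section{Few Rows and Small Degrees}\label{rows}

Fix $N\ge1$. Until the proof of Theorem~\ref{gldim} is complete, all
shapes have at most $N$ rows. Let
$\GG=\bigoplus_\lambda\GG_\lambda$, $\GG_\lambda=\Q\SYT(\lambda)$, be the
algebra obtained by keeping only the terms of shape $\sh a+\sh b$ in
$a*b$. By (P1), it is the graded algebra associated with the
lexicographic filtration of $\TT^{(N)}$ by shapes. For each partition
$\beta$, the space
$\GG^\beta:=\bigoplus_{\lambda\succeq\beta}\GG_\lambda$ is an ideal of
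$\GG$.

\begin{prop}\label{free}
$\GG^\beta$ is a free left $\GG$-module.
\end{prop}

\begin{proof}
Let $\lambda\succeq\beta$. The component of shape $\lambda$ of
$\GG^\beta/\GG_+\GG^\beta$ is dual to the common kernel of the maps
$\pi_\alpha$, $\varnothing\ne\alpha\preceq\lambda-\beta$. Call
$t\in\SYT(\lambda)$ \emph{reduced} if none of these maps fixes it. If $t$
is not reduced, some closed walk of positive length visits its entire
strongly connected component with respect to these maps. The join
$\gamma$ of its cuts satisfies
$\varnothing\ne\gamma\preceq\lambda-\beta$, and $\pi_\gamma$ fixes the
component pointwise, by Proposition~\ref{separate}. By
Proposition~\ref{triangular}, the dimension of the common kernel is at
most the number of reduced tableaux of shape $\lambda$.

Hence $\GG^\beta$ is a quotient of the free module with one generator of
degree $\sh b$ for each reduced $b$. On the other hand, each standard
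tableau of shape $\succeq\beta$ is uniquely of the form $a\tr b$ with $b$
reduced: $b$ is the shortest final segment, of shape $\succeq\beta$, of
its factorization into indecomposables. The two modules thus have the
same dimension in every degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gldim}]
For $K\subseteq\{1,\ldots,N\}$, let $\beta(K)$ be the partition with one
column of each length in $K$. The inclusions of the ideals
$\GG^{\beta(K)}$, with the usual simplicial signs, give a complex
$$
0\to\bigoplus_{|K|=N}\GG^{\beta(K)}\to\cdots\to
\bigoplus_{|K|=1}\GG^{\beta(K)}\to\GG\to\Q\to0 .
$$
In degree $\lambda\ne\varnothing$, it is the tensor product of
$\GG_\lambda$ with the augmented chain complex of the simplex on the
column lengths of $\lambda$. So it is exact, and
Proposition~\ref{free} gives $\Tor_k^{\GG}(\Q,\Q)=0$ for $k>N$. Filter
the reduced bar complex of $\TT^{(N)}$ lexicographically by the sum of
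the shapes. The filtration is finite in each degree, and the associated
graded complex is the reduced bar complex of $\GG$. So the same vanishing
holds for $\TT^{(N)}$. For a connected graded algebra, this implies that
the global dimension is at most $N$ (see \cite{Br}).

Conversely, send a standard tableau to the fundamental quasi-symmetric
polynomial in $x_1,\ldots,x_N$ given by its descent set. This is an
algebra homomorphism on $\TT$ (\cite{PR}), and it annihilates the
tableaux with more than $N$ rows. The commuting one-row tableaux $h_i$
are sent to the complete symmetric polynomials. We obtain homomorphisms
$$
\Q[h_1,\ldots,h_N]\to\TT^{(N)}\to\Q[x_1,\ldots,x_N].
$$
Choose a rational point at which the Jacobian of the composite is
non-zero, and let $E$ be the corresponding one-dimensional module for the
three algebras. For the two polynomial rings, $\Tor_N(E,E)$ is the top
exterior power of the cotangent space, and the composite induces an
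isomorphism on it. This isomorphism factors through
$\Tor_N^{\TT^{(N)}}(E,E)$, which is therefore non-zero.
\end{proof}

Finally, we check that $r_n=0$ for $n\le6$. The lower bounds of
Proposition~\ref{lower} are $1,1,2,4,9,25$. For $n\le3$, we have
$\QQ_n=\DD_n$ and the bounds are attained. For $n=4,5$, they agree with
the dimensions in \cite{Sch}. For $n=6$, it suffices by
Proposition~\ref{leading} to show $\sum_\lambda\dim\Pi_\lambda\le25$.

\emph{At most two columns.} The shape $(1^6)$ contributes $1$. For two
columns, the only condition is that the coefficients sum to zero. So
$(2,1^4)$, $(2^2,1^2)$, $(2^3)$ contribute $4+8+4$.

\emph{Other hooks.} Encode a tableau of shape $(k+1,1^m)$, $k\ge2$, by
the sequence $0\le u_1\le\cdots\le u_k\le m$, where $u_i$ counts the
letters below the first row which are smaller than its $(i+1)$-th letter.
The cut $(1)$ forgets $u_1$, and the cut $(k,1^m)$ forgets $u_k$. Their
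common kernel has dimension
$$
\binom{m+k}{k}-2\binom{m+k-1}{k-1}+\binom{m+k-2}{k-2}=\binom{m+k-2}{k}.
$$
So $(6)$, $(5,1)$, $(4,1^2)$, $(3,1^3)$ contribute at most $0+0+1+3$.

\emph{Two rows.} For $(3,3)$, the two proper cuts give three independent
equations in five unknowns, and the contribution is $2$. For $(4,2)$, the
cuts $(1)$ and $(3,2)$ leave only the multiples of
$$
1245/36-1246/35-1345/26+1346/25 .
$$
These four tableaux have distinct images under $\pi_{(2,1)}$, so the
contribution is $0$.

\emph{The shape $(3,2,1)$.} Number the tableaux
$t_1=123/45/6,\ldots,t_{16}=146/25/3$ lexicographically. The indices in
the fibres of the maps $\pi_\alpha$ are as follows, one fibre being
omitted in each line.
$$
\begin{array}{c|l}
\alpha&\text{fibres}\\ \hline
(1)&\{1,5,11\},\ \{2,7,8,13\},\ \{3,9\},\ \{6,12,15\}\\
(1,1)&\{1,2,3,9\},\ \{7,8,13,14,16\}\\
(1,1,1)&\{5,7,8,11,13,14,16\}\\
(2,1)&\{1,2,3,4,6,10,12\}\\
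(2,1,1)&\{1,2,3,4,6\},\ \{8,14,15,16\}\\
(2,2,1)&\{1,3,5,7\},\ \{9,11,13\},\ \{10,12,14\},\ \{15,16\}
\end{array}
$$
The vectors whose coefficients sum to zero on every fibre are spanned by
$t_5-t_7-t_{11}+t_{13}$ and $t_4-t_6-t_{10}+t_{12}$. The contribution is
$2$.

The total is at most $17+4+2+2=25$, so $\dim\Prim(\QQ)_6=25$. The
conjecture $r_n=0$ predicts the dimensions $74$, $258$, and $915$ for
$n=7$, $8$, and $9$.

\end{document}
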